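\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Irreducible polynomials in quadratic semigroups]{On the proportion of irreducible polynomials in quadratic semigroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S=\{x^2+c_1,\dots,x^2+c_r\}$ with $c_1,\dots,c_r\in\Z$. Hindes, Jacobs, Keller, Kim, Ye and Zhou proved that if one member of $S$ is irreducible over $\Q$, then the semigroup generated by $S$ has an explicit subset of irreducible polynomials of density at least $r^{-5}$. Their proof has six cases, and it determines by computer the rational points on four elliptic curves and on a curve of genus two. We prove their theorem by hand, using only norms and traces in quadratic extensions and the gaps between consecutive squares. The argument shows that if $\phi=x^2+c\in\Z[x]$ is irreducible, then so is $\phi^3\circ f$ for every composition $f$ of polynomials $x^2+d$ with $d\in\Z$. The exponent $3$ is best possible, and the density bound improves to $r^{-3}$.
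\end{abstract}

\maketitle

\section{Introduction}

A composition of polynomials can be irreducible only if its outermost factor is irreducible. It is natural to ask how much irreducibility can be forced, conversely, by choosing the first few factors well. To measure this, let $S\subset\Q[x]$ be a finite set of polynomials of degree at least two, and write $M_S$ for the semigroup of all compositions of members of $S$. Irreducibility is always over $\Q$, and $\phi^n$ denotes the $n$th iterate of $\phi$.

\begin{defn}
The \emph{lower proportion of irreducibles} in $M_S$ is
\[
\delta(S)=\liminf_{B\to\infty}\frac{\#\{f\in M_S:\deg f\le B,\ f\text{ irreducible}\}}{\#\{f\in M_S:\deg f\le B\}}.
\]
We call $g\in M_S$ a \emph{good prefix} if $g\circ f$ is irreducible for every $f\in M_S$.
\end{defn}

Hindes, Jacobs, Keller, Kim, Ye and Zhou \cite{HJKKYZ} found a good prefix whenever $S$ consists of polynomials $x^2+c$ with $c\in\Z$, at least one of them irreducible. Their prefix depends on whether the irreducible generators lie in two special families.

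\begin{defn}
The polynomial $x^2+c$ has \emph{Type (I)} if $c=s^2-s^4$ with $s\in\Q$, and \emph{Type (II)} if $c=-1-s^2-s^4$ with $s\in\Q$. In either case we call it \emph{special}.
\end{defn}

The purpose of this note is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.4]{HJKKYZ}}]\label{thm:main}
Suppose that $c_1,\dots,c_r$ are distinct integers and that some member of $S=\{x^2+c_1,\dots,x^2+c_r\}$ is irreducible.
\begin{enumerate}
\item If $r=1$, then every element of $M_S$ is irreducible.
\item If $\phi\in S$ is irreducible and not special, then $\phi^4$ is a good prefix.
\item If $\phi_1,\phi_2\in S$ are distinct, irreducible and special, then at least one of $\phi_1^3\circ\phi_2$ and $\phi_2^3\circ\phi_1$ is a good prefix.
\item If $\phi_1=x^2+s^2-s^4\in S$ is irreducible of Type (I) and $\phi_2=x^2-t^2\in S$ is reducible, with $t^2\ne s^2$, then $\phi_1^3\circ\phi_2\circ\phi_1$ is a good prefix.
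\item If $\phi_1=x^2+s^2-s^4\in S$ is irreducible of Type (I) and $\phi_2=x^2-s^2\in S$, then $\phi_1^2\circ\phi_2\circ\phi_1$ is a good prefix.
\item If $\phi_1\in S$ is irreducible of Type (II) and $\phi_2\in S$ is reducible, then $\phi_1^3\circ\phi_2\circ\phi_1$ is a good prefix.
\end{enumerate}
Moreover, $\delta(S)\ge r^{-5}$. Thus, for any finite nonempty set $S$ of polynomials $x^2+c$ with $c\in\Z$, we have $\delta(S)>0$ exactly when $M_S$ has an irreducible element.
\end{thm}

The proof in \cite{HJKKYZ}, which builds on the case of two irreducible generators in \cite{HJY}, starts from Stoll's theorem on iterates \cite[Corollary 1.3]{Stoll} and a classification of the integer solutions of $\phi^4(a)=y^2$. The special polynomials are the exceptions in that classification, and they lead to several further Diophantine problems. These require the rational points on four elliptic curves \cite[Propositions 3.6 and 3.13]{HJKKYZ} and, through Chabauty's method and the Mordell--Weil sieve, on a curve of genus two \cite[Lemma 3.10]{HJKKYZ}. Bhardwaj, Boyer-Paulet, Hindes, Qiu and Sun \cite{BBHQS} later reproved the classification and extended it to $x^d+c$, but they refer to \cite{HJKKYZ} for the exceptional quadratic semigroups. We know of no other proof of Theorem \ref{thm:main}.

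It turns out that the special polynomials need no separate treatment, and that the other generators play no role.

\begin{thm}\label{thm:third}
Let $c\in\Z$ and suppose that $\phi=x^2+c$ is irreducible. Then $\phi^3\circ f$ is irreducible for every composition $f$, possibly empty, of polynomials $x^2+d$ with $d\in\Z$.
\end{thm}

This gives statements (1)--(4) and (6) at once, as well as the bound $\delta(S)\ge r^{-3}$. Statement (5) follows from the same argument in a few more lines.

\begin{rem}
One cannot replace $\phi^3$ by $\phi^2$ in Theorem \ref{thm:third}. The polynomial $\phi=x^2-1216$ is irreducible, but
\[
\phi^2(x^2-39)=h(x)h(-x),\qquad h(x)=x^4-4x^3-70x^2+300x-303.
\]
\end{rem}

Our method refines a familiar one. A reducible composition produces an unexpected square in a tower of quadratic extensions. The standard test, used in \cite{BBHQS,HJKKYZ,HJY}, takes the norm of this square down to $\Q$. Jones \cite[Theorem 2.3]{Jones} observed that one keeps more information by stopping at the quadratic field generated by a root of $\phi$; see also \cite{DHJMSS}. We borrow this idea and stop one step earlier, at the quartic field generated by a root of $\phi^2$. There the classical identity for denesting a square root supplies one more integer that has to be a square, and we trap that integer between consecutive squares. Trapping arguments of this kind also appear in \cite{HJKKYZ,Stoll}.

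Section \ref{sec:squares} contains the irreducibility test and the study of squares in the quartic field. Section \ref{sec:quadratic} deduces Theorems \ref{thm:third} and \ref{thm:main}. The proofs assume no result from the papers above. We do not treat the separate theorems of \cite{HJKKYZ} on odd prime degree and on rational coefficients.

\section{Squares in Towers and Irreducibility}\label{sec:squares}

Throughout this section $\phi(x)=x^2-N$, where $N\in\Z$ is not a square. Fix complex numbers $\alpha$ and $\beta$ with
\[
\alpha^2=N\qquad\text{and}\qquad\beta^2=N+\alpha,
\]
taking both to be positive real numbers when $N>0$. Then $\phi(\alpha)=0$ and $\phi(\beta)=\alpha$.

For an integer $m\ge1$, the number $m^2-m$ lies between $(m-1)^2$ and $m^2$, at distances $m-1$ and $m$ from them. Hence
\begin{equation}\label{eq:gap}
|z^2-(m^2-m)|\ge m-1\qquad\text{for all }z\in\Z.
\end{equation}
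Taking $m=\max\{N,1-N\}\ge2$, we see that $N^2-N$ is not a square. This is the norm of $N+\alpha$ from $\Q(\alpha)$ to $\Q$, so $N+\alpha$ is not a square in $\Q(\alpha)$. Therefore both steps of the tower $\Q\subset\Q(\alpha)\subset\Q(\beta)$ are quadratic.

Our irreducibility test is the usual norm argument (compare \cite[\S2]{Jones}), carried out over $\Q(\beta)$.

\begin{prop}\label{prop:test}
Let $F=\psi_1\circ\dots\circ\psi_\ell$, where $\ell\ge2$, each $\psi_i=x^2+d_i$ has $d_i\in\Z$, and $\psi_1=\psi_2=\phi$. If $F$ is reducible, then there is an index $j$ with $2\le j<\ell$ such that $a-\beta$ is a square in $\Q(\beta)$, where
\[
a=\begin{cases}-d_3&\text{if }j=2,\\ \psi_3\circ\dots\circ\psi_j(-d_{j+1})&\text{if }j\ge3.\end{cases}
\]
\end{prop}

\begin{proof}
Put $\alpha_1=\alpha$ and $\alpha_2=\beta$, and for $3\le i\le\ell$ choose $\alpha_i$ with $\psi_i(\alpha_i)=\alpha_{i-1}$. The fields $K_i=\Q(\alpha_i)$ form a tower whose steps have degree at most two. Since $\alpha_\ell$ is a root of the reducible polynomial $F$, we have $[K_\ell:\Q]<2^\ell$. So there is a least $j$ with $K_{j+1}=K_j$, and $j\ge2$ because $[K_2:\Q]=4$. For $2\le i\le j$ the extension $K_i/K_{i-1}$ is quadratic, with conjugation $\alpha_i\mapsto-\alpha_i$.

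Now $\alpha_j-d_{j+1}=\alpha_{j+1}^2$ is a square in $K_j$, and hence so is its conjugate $-d_{j+1}-\alpha_j$. For $u\in\Z$ and $3\le i\le j$, the norm of $u-\alpha_i$ from $K_i$ to $K_{i-1}$ is
\[
u^2-\alpha_i^2=\psi_i(u)-\alpha_{i-1}.
\]
Thus the norm of $-d_{j+1}-\alpha_j$ from $K_j$ to $K_2$ is $a-\beta$, and the norm of a square is a square.
\end{proof}

The next lemma turns this conclusion into three equations in integers. The first two come from the computation behind \cite[Theorem 2.3]{Jones}. The third is what we gain by working in the quartic field.

\begin{lem}\label{lem:equations}
If $a\in\Z$ and $a-\beta$ is a square in $\Q(\beta)$, then there are integers $k$, $M$ and $n\ge0$ such that
\begin{equation}\label{eq:system}
N=4k^2M,\qquad\phi(a)=k^2+M,\qquad n^2=(a+k)^2-M.
\end{equation}
\end{lem}

\begin{proof}
Write $a-\beta=\xi^2$, and let $\xi'$ be the conjugate of $\xi$ over $\Q(\alpha)$, so that $a+\beta=(\xi')^2$. The norm $w=\xi\xi'$ and the trace $\tau=\xi+\xi'$ lie in $\Q(\alpha)$, and they satisfy
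\[
w^2=a^2-\beta^2=\phi(a)-\alpha\qquad\text{and}\qquad\tau^2=2(a+w).
\]
Write $w=k+\lambda\alpha$ with $k,\lambda\in\Q$, and put $M=\lambda^2N$. The formula for $w^2$ says that $k^2+M=\phi(a)$ and $2k\lambda=-1$, whence $4k^2M=N$. Taking norms to $\Q$ in the formula for $\tau^2$ shows that $(a+k)^2-M=n^2$ for some rational $n\ge0$.

It remains to check integrality. Since $(k^2-M)^2=\phi(a)^2-N$ is an integer, so is the rational number $k^2-M$. Adding $k^2+M=\phi(a)$ gives $2k^2\in\Z$, which forces $k\in\Z$. Then $M$ and $n^2$ are integers, and therefore so is $n$.
\end{proof}

All of the Diophantine work in this note is contained in the following result.

\begin{prop}\label{prop:key}
If $a\in\Z$ and $a-\beta$ is a square in $\Q(\beta)$, then
\begin{enumerate}
\item $a<\phi(a)<N$, and
\item $a\ne\phi(b)$ for every $b\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $k$, $M$ and $n$ as in \eqref{eq:system}. Both $k$ and $M$ are nonzero, since $N$ is. If $M$ were negative, then so would be
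\[
a^2=N+k^2+M=k^2(4M+1)+M.
\]
Hence $M\ge1$ and $N>0$. The field $\Q(\beta)$ is therefore real, so $a\ge\beta>\sqrt N\ge2|k|$. The last equation of \eqref{eq:system} now gives $0\le n\le a+k-1$, and so
\[
M=(a+k)^2-n^2\ge2(a+k)-1\ge a.
\]
It follows that $a^2>N=4k^2M\ge4k^2a$. We have shown that
\begin{equation}\label{eq:order}
0<k^2<a\le M.
\end{equation}
Thus $a<k^2+M<4k^2M$, which is statement (1).

For (2), suppose that $a=\phi(b)$. Then $b^2=N+a>N$, and we may take $b>0$. Put $v=a-b$. By \eqref{eq:order}, the number
\[
v(a+b)=\phi(a)-\phi(b)=k^2+M-a
\]
lies strictly between $0$ and $M$. Hence $v\ge1$ and $2bv<M$. Multiplying the last inequality by $4k^2$ gives $8k^2bv<N<b^2$, so $b>8k^2v$. Consequently $m=b+k$ satisfies
\[
m-1>8k^2v-|k|-1\ge6k^2v.
\]
On the other hand, $a^2-M=N+k^2=b^2-a+k^2$. Therefore $n^2=b^2+(2k-1)a+2k^2$, and
\[
|n^2-(m^2-m)|=|(2k-1)v+k^2+k|\le3k^2v+2k^2\le5k^2v.
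\]
The last two displays contradict \eqref{eq:gap}.
\end{proof}

\begin{rem}
Neither part of Proposition \ref{prop:key} follows from the first two equations of \eqref{eq:system} alone, so stopping at $\Q(\alpha)$ would not suffice. Those two equations hold for $(N,a,k,M)=(4032,64,6,28)$, where $\phi(a)=a$. They also hold for $(N,a,k,M)=(460,24,1,115)$, where $a=\phi(22)$; this orbit is taken from the introduction of \cite{BBHQS}.
\end{rem}

\section{Quadratic semigroups}\label{sec:quadratic}

\subsection{Three copies of one irreducible}
When the third factor of a composition is again $\phi$, the two propositions above are incompatible.

\begin{proof}[Proof of Theorem \ref{thm:third}]
Put $N=-c$ and suppose that $\phi^3\circ f$ is reducible. Proposition \ref{prop:test}, with $\psi_3=\phi$, gives an integer $a$ such that $a-\beta$ is a square in $\Q(\beta)$. If $j=2$, then $a=N$, contrary to Proposition \ref{prop:key}(1). If $j\ge3$, then $a\in\phi(\Z)$, contrary to Proposition \ref{prop:key}(2).
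\end{proof}

\subsection{The remaining prefix}
Only the prefix in statement (5) of Theorem \ref{thm:main} does not begin with a third iterate. For it we need just the first part of Proposition \ref{prop:key}.

\begin{prop}\label{prop:five}
Let $s\in\Q$, suppose that $\phi_1=x^2+s^2-s^4$ lies in $\Z[x]$ and is irreducible, and let $\phi_2=x^2-s^2$. Then $\phi_1^2\circ\phi_2\circ\phi_1\circ f$ is irreducible for every composition $f$ of polynomials $x^2+d$ with $d\in\Z$.
\end{prop}

\begin{proof}
Put $\phi=\phi_1$, $m=s^2$ and $N=m^2-m$. The number $s$ is a rational root of $x^4-x^2-N$, so it is an integer, and $m\ge4$ because $N\ne0$. Suppose that the composition is reducible, and take $j$ and $a$ from Proposition \ref{prop:test}.

If $j=2$, then $a=m$ and $\phi(a)=a$, contrary to Proposition \ref{prop:key}(1). If $j\ge3$, then $a=\phi_2(\phi(z))$ for some $z\in\Z$; when $j=3$ we may take $z=0$, since $\phi_2$ is even. By \eqref{eq:gap} we have $|\phi(z)|\ge m-1$, so $a\ge(m-1)^2-m=m^2-3m+1>0$. Hence
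\[
a^2\ge(m^2-3m+1)^2=N(m-2)(m-3)+1>2N.
\]
This says that $\phi(a)>N$, again contrary to Proposition \ref{prop:key}(1).
\end{proof}

\subsection{Main result}
What is left is a count of words.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The prefixes in (2), (3), (4) and (6) all begin with the third iterate of an irreducible member of $S$, so they are good by Theorem \ref{thm:third}. (In (3), both prefixes are good.) Statement (5) is Proposition \ref{prop:five}. If a composition $g\circ h$ of nonconstant polynomials is irreducible, then so is $g$. Hence Theorem \ref{thm:third} gives (1) as well, and $M_S$ has an irreducible element only if $S$ does.

For the density we use that $M_S$ is free, and we recall the argument from \cite[Lemma 3.15]{HJKKYZ}. Two words in $S$ that define the same polynomial have the same length, by comparing degrees. Removing their outermost letters gives $P^2+c_i=Q^2+c_j$, with $P$ and $Q$ monic of the same positive degree. Then $(P-Q)(P+Q)$ is constant while $P+Q$ is not, so $P=Q$ and $c_i=c_j$. By induction on the length, the two words coincide.

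Now let $L=\lfloor\log_2B\rfloor\ge3$, and let $\phi\in S$ be irreducible. Exactly $T=r+r^2+\dots+r^L$ elements of $M_S$ have degree at most $B$. The number of these that begin with $\phi^3$ is
\[
1+r+\dots+r^{L-3}=\frac{T-r-r^2}{r^3},
\]
and all of them are irreducible by Theorem \ref{thm:third}. Since $T\to\infty$ as $B\to\infty$, we conclude that $\delta(S)\ge r^{-3}\ge r^{-5}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBHQS}
Aristaa Bhardwaj, Adrian Boyer-Paulet, Wade Hindes, Emma Qiu, and Alexander Sun.
\newblock Prime-powered images and irreducible polynomials in dynamical semigroups.
\newblock arXiv:2510.10310, 2025.

\bibitem{DHJMSS}
David DeMark, Wade Hindes, Rafe Jones, Moses Misplon, Michael Stoll, and Michael Stoneman.
\newblock Eventually stable quadratic polynomials over $\Q$.
\newblock {\em New York J. Math.}, 26:526--561, 2020.

\bibitem{HJKKYZ}
Wade Hindes, Reiyah Jacobs, Benjamin Keller, Albert Kim, Peter Ye, and Aaron Zhou.
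\newblock On the proportion of irreducible polynomials in unicritically generated semigroups.
\newblock arXiv:2308.14202, 2023. A journal version appeared in 2025; all references here are to the arXiv text.

\bibitem{HJY}
Wade Hindes, Reiyah Jacobs, and Peter Ye.
\newblock Irreducible polynomials in quadratic semigroups.
\newblock {\em J. Number Theory}, 248:208--241, 2023.

\bibitem{Jones}
Rafe Jones.
\newblock An iterative construction of irreducible polynomials reducible modulo every prime.
\newblock {\em J. Algebra}, 369:114--128, 2012.

\bibitem{Stoll}
Michael Stoll.
\newblock Galois groups over $\Q$ of some iterated polynomials.
\newblock {\em Arch. Math. (Basel)}, 59(3):239--244, 1992.

\end{thebibliography}
\end{document}
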